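# Information-Distilling Quantizers for Quantum Observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random variable $X$ with $K$ values is encoded in a quantum system $B$ of arbitrary dimension, with mutual information $\beta$. We ask how much of this information survives the best channel from $B$ to a system of dimension $M$. It was recently shown that, unlike in the classical case, no $M$ independent of $\dim B$ makes the loss small. We prove that a dimension-free amount can nevertheless always be kept, and we determine it up to absolute constants: in the worst case it is $\Theta((e^\beta-1)\ln K/K)$. Dimension $O(K\ln^2(2+K/\beta))$ attains this order, and no larger fixed dimension improves it. Consequently, the worst-case additive loss is $\ln K-\ln\ln K+O(1)$ for every $M>K$. For binary $X$ we determine the worst case, up to constants, for every $M$ and $\beta$. Dimension $O(\log(1/\beta)\log\log(1/\beta))$ keeps a constant fraction of the information, whereas dimension $\Theta(\log(1/\beta))$, which suffices classically, guarantees only a fraction $\Theta(1/\log^*(1/\beta))$.

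## I. Introduction

Suppose that $X$ takes $K$ values with probabilities $p_x$ and that, given $X=x$, a finite-dimensional quantum system $B$ is in the state $\rho_x$. With $\sigma=\sum_xp_x\rho_x$, the mutual (Holevo) information is $I(X;B)=\sum_xp_xD(\rho_x\|\sigma)$. An *$M$-level quantizer* is a quantum channel $\Lambda$ from $B$ to a system of dimension $M$. Adapting the notation of Bhatt, Nazer, Ordentlich and Polyanskiy [1], we define
$$I(X;[B]_M)\triangleq\sup_\Lambda\sum_xp_xD(\Lambda\rho_x\|\Lambda\sigma),\qquad \mathrm{QID}_M(K,\beta)\triangleq\inf_{I(X;B)\ge\beta}I(X;[B]_M).$$
The infimum is over all priors and all states, of any finite dimension.

For a classical observation, it is enough to quantize the posterior, which is a point of a simplex. The additive loss is then $O_K(M^{-2/(K-1)})$, whatever the size of the observation [2]. Bounds of this type are used to construct polar codes and to limit alphabet sizes in the information bottleneck [3]. The multiplicative loss was studied in [1]. For binary $X$ and small $\beta$, the fraction that can be guaranteed was shown there to be of order $\min\{1,M/\log(1/\beta)\}$.

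A quantum observation has no posterior, and the additive theory breaks down. Wolff, Christandl, Durhuus, Hirche and Winter [4] recently showed that compression to bounded dimension can lose $\ln K-O(\ln\ln K)$. They obtained a loss of $2\ln K-O(\ln\ln K)$ when $X$ is replaced by a $K$-dimensional quantum system. Song and Zong [5] showed that a constant loss is unavoidable even for binary $X$.

These impossibility results raise the question that [1] asked classically: what fraction of the information can always be kept, and with how many levels? We know of no earlier guarantee of a constant fraction, even for $K=2$. Measuring $B$ does not provide one. Two equiprobable pure states with squared overlap $1-\delta$ carry $\Theta(\delta\log(1/\delta))$ nats, of which a measurement extracts only $O(\delta)$.

### A. Main Results

For binary $X$ the answer involves an iterated logarithm.

**Theorem 1.** *Let $M\ge2$, $0<\beta\le\ln2$ and $L=\ln(2/\beta)$. Let $J$ be the least $j\ge1$ for which the $j$-fold iterate $\log_2^{(j)}L$ is at most $\max\{2,M/L\}$. Then*
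$$\mathrm{QID}_M(2,\beta)\asymp\beta\cdot\min\left\{\frac ML,\frac1J\right\}.$$

Thus dimension $L\log_2L$ keeps a constant fraction of the information. For $M\asymp L$, the guaranteed fraction is of order $1/\log^*L$, so the classical theorem of [1] fails for quantum observations, but only by this factor.

For general alphabets we determine the limit of compression to bounded dimension.

**Theorem 2.** *There is an absolute constant $C$ such that, for $K\ge2$, $0<\beta\le\ln K$ and $M\ge CK\ln^2(2+K/\beta)$,*
$$\mathrm{QID}_M(K,\beta)\asymp(e^\beta-1)\frac{\ln K}{K}.$$
*The upper bound holds for every $M$. If $\beta\ge6$, the lower bound holds for every $M>K$.*

For $\beta\le1$, the guaranteed fraction is therefore $\Theta(\ln K/K)$. About $\log_2K+2\log_2\ln(K/\beta)$ qubits achieve it, and no larger fixed number does better in order.

Theorem 2 also identifies the second-order term in the losses found in [4], and shows that it cannot be improved. Below, $I(A;[B]_M)$ is the largest value of $I(A;B')$ over $M$-level quantizers $B\to B'$.

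**Theorem 3.** *Let $K\ge2$, and let $A$ be a quantum system of dimension $K$.*

1. *For $M>K$, the supremum of $I(X;B)-I(X;[B]_M)$ over all ensembles is $\ln K-\ln\ln K+O(1)$.*
2. *For $M\ge K^3+K$, the supremum of $I(A;B)-I(A;[B]_M)$ over all states is $2\ln K-\ln\ln K+O(1)$.*
3. *For $0<\beta\le2\ln K$ and $M\ge CK^3\ln^2(2+K/\beta)$, the infimum of $I(A;[B]_M)$ over states with maximally mixed $\rho_A$ and $I(A;B)\ge\beta$ is $\Theta((e^\beta-1)\ln K/K^2)$.*

We do not determine the order of $\mathrm{QID}_M(K,\beta)$ for large $K$ and smaller $M$, nor the analogue of part 3 for general $\rho_A$.

As in [1], our quantizers sort the observation into geometrically spaced bands. Here the bands are spectral projections, and each is kept *coherent* with some further output levels. Relative entropy weighs the coherence between two levels by the logarithm of the ratio of their populations. This recovers the logarithm that measurements lose, and it also produces the factor $\ln K$.

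*Notation:* Information is measured in nats. The symbols $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ hide absolute constants. We write $\rho(Y)=\operatorname{tr}\rho Y$, use $\|\cdot\|$ for the operator norm, and denote spectral projections by expressions such as $\{S>t\}$. Inverses are taken on supports.

## II. Properties of $I(X;[B]_M)$

Let $\rho\le\Gamma\sigma$ be states with eigenpairs $(r_i,u_i)$ and $(s_j,v_j)$, and let $\Delta=\rho-\sigma$. For $\lambda>0$ define
$$h_\lambda(\rho\|\sigma)\triangleq\max_Z\left\{2\operatorname{Re}\operatorname{tr}\Delta Z-\rho(Z^\dagger Z)-\lambda\sigma(ZZ^\dagger)\right\}=\sum_{i,j}\frac{(r_i-s_j)^2}{r_i+\lambda s_j}|\langle u_i|v_j\rangle|^2.\tag{1}$$
The equality follows by optimizing each entry $\langle v_j|Z|u_i\rangle$. A maximizer satisfies
$$\operatorname{Re}\operatorname{tr}\Delta Z=\rho(Z^\dagger Z)+\lambda\sigma(ZZ^\dagger)=h_\lambda.$$
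For all operators $Y$ and projections $Q$, the Cauchy–Schwarz inequality gives
$$|\operatorname{tr}\Delta Y|^2\le h_\lambda\cdot\big(\rho(Y^\dagger Y)+\lambda\sigma(YY^\dagger)\big),\tag{2}$$
$$|\operatorname{tr}\Delta QY|^2\le(\rho+\sigma)(Q)\cdot(\rho+\sigma)(Y^\dagger Y).\tag{3}$$

Termwise integration of (1) yields $D(\rho\|\sigma)=\int_0^\infty\lambda(1+\lambda)^{-2}h_\lambda\,d\lambda$, a representation going back to [6], [7]. Also by (1), $h_\lambda$ is non-increasing and $\lambda h_\lambda$ is non-decreasing, with $\lambda h_\lambda\le\operatorname{tr}\rho^2\sigma^{-1}\le\Gamma$. Hence
$$h_\gamma\le\int_\gamma^\infty h_\lambda\frac{d\lambda}\lambda,\qquad\frac14\int_1^\infty h_\lambda\frac{d\lambda}\lambda\le D(\rho\|\sigma)\le\frac32\int_1^\infty h_\lambda\frac{d\lambda}\lambda.\tag{4}$$

We also use Frenkel's formula [8], in the form given in [9] after a change of variables. With $e_\pm(t)=\operatorname{tr}(\pm\Delta-t\sigma)_+$,
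$$D(\rho\|\sigma)=\int_0^\infty\frac{e_+(t)}{1+t}\,dt+\int_0^1\frac{e_-(t)}{1-t}\,dt.\tag{5}$$
Put $E_\gamma=\operatorname{tr}(\rho-\gamma\sigma)_+$ and $\Psi=\max_{t>0}\min\{t,1\}\max\{e_+(t),e_-(t)\}$.

**Proposition 1 (Threshold tests).**

- (a) *$D(\frac{\rho+\sigma}2\|\sigma)\ge\frac18D(\rho\|\sigma)$.*
- (b) *$D(\rho\|\sigma)\le3\epsilon+3\Psi\ln(\Gamma/\epsilon)$ for $0<\epsilon\le1$.*
- (c) *Some two-outcome measurement keeps divergence at least $\Psi/4$. Some Hermitian contraction $Z$ has $\operatorname{tr}\Delta Z-\frac12\sigma(Z^2)\ge\Psi$.*
- (d) *For $Y\ge0$, $\rho(Y)\le\gamma\sigma(Y)+E_\gamma\|Y\|$. For $\gamma\ge2$, $E_\gamma\le8h_\gamma$.*

*Proof.* The function $e_-$ is convex and vanishes on $[1,\infty)$, so $e_-(t)/(1-t)$ is non-increasing. Chebyshev's integral inequality bounds the second integral in (5) by $2\int_0^1e_-$. Halving $\Delta$ replaces $e_\pm(t)$ by $e_\pm(2t)/2$, and (a) follows.

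For (b), use $e_\pm\le1$ on $[0,\epsilon]$ and the definition of $\Psi$ elsewhere, noting that $e_+(t)=0$ for $t\ge\Gamma$.

For (c), let $Q=\{\pm\Delta>t\sigma\}$ attain $\Psi$, and put $a=\rho(Q)$, $b=\sigma(Q)$. Then $|a-b|=e_\pm(t)+tb$, so $|a-b|/\max\{a,b\}\ge\min\{t,1\}/2$. The binary divergence is at least $(a-b)^2/(2\max\{a,b\})\ge\Psi/4$. For the second claim take $Z=\pm\min\{t,1\}Q$.

The first claim of (d) follows from $\rho\le\gamma\sigma+(\rho-\gamma\sigma)_+$. For the second, take $Y=\{\rho>\gamma\sigma\}$ in (2) to get $\rho(Y)^2/4\le2h_\gamma\rho(Y)$. ∎

All our quantizers come from one construction. Given operators $V_i$ on $B$ with $\sum_iV_i^\dagger V_i\le1$, let
$$\Lambda(\omega)=\sum_{i,j}\operatorname{tr}(V_i\omega V_j^\dagger)\,|i\rangle\langle j|+\omega\Big(1-\sum_iV_i^\dagger V_i\Big)|*\rangle\langle*|.\tag{6}$$

**Proposition 2.** *For any set of disjoint pairs $(i,j)$ and real numbers $\theta_{ij}$,*
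$$h_\lambda(\Lambda\rho\|\Lambda\sigma)\ge\sum_{(i,j)}\Big[2\theta_{ij}\operatorname{Re}\operatorname{tr}\Delta V_j^\dagger V_i-\theta_{ij}^2\rho(V_i^\dagger V_i)-\lambda\theta_{ij}^2\sigma(V_j^\dagger V_j)\Big].$$

*Proof.* Take $Z=\sum\theta_{ij}|j\rangle\langle i|$ in (1). ∎

**Proposition 3 (Erasure).** *For $0<\eta\le1$, $\mathrm{QID}_M(K,\eta\beta)\le\eta\,\mathrm{QID}_M(K,\beta)$. In particular, $\mathrm{QID}_M(K,\beta)\le\beta$.*

*Proof.* As in [1], replace $\rho_x$ by $\eta\rho_x\oplus(1-\eta)|e\rangle\langle e|$. This multiplies $I(X;B)$ by $\eta$, and by joint convexity it multiplies $I(X;[B]_M)$ by at most $\eta$. The last claim follows from the case $\beta=\ln K$. ∎

### A. Reduction to finitely many scales

Consider an ensemble with $I(X;B)\ge\beta$, where $\beta\le1$, and set $\ell=20\ln(K/\beta)$. Discard the letters with $p_x<(\beta/2K)^2$. Since $p_xD(\rho_x\|\sigma)\le p_x\ln(1/p_x)\le\sqrt{p_x}$, they carry at most $\beta/2$. Replace each remaining $\rho_x$ by $(\rho_x+\sigma)/2$, leaving $\sigma$ and the $p_x$ unchanged. Then
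$$\sigma/2\le\rho_x\le e^\ell\sigma,\qquad\sum_xp_xD(\rho_x\|\sigma)\ge\beta/16.$$
For this reduced family define $\Delta_x=\rho_x-\sigma$ and
$$G_M=\sup_\Lambda\sum_xp_xD(\Lambda\rho_x\|\Lambda\sigma),\qquad F(\lambda)=\sum_xp_xh_\lambda(\rho_x\|\sigma).$$
By convexity, $G_M$ is at most the original $I(X;[B]_M)$.

A *scale* is an integer $m\ge0$ with $2^m\le\ell$. Put $\lambda_m=\exp(2^m-1)$ and $T_{xm}=2^mp_xh_{\lambda_m}(\rho_x\|\sigma)$. Since $F$ is non-increasing and $F(\lambda)\le K/\lambda$, we have, for every scale $m_0$,
$$\int_1^\infty F(\lambda)\frac{d\lambda}\lambda\ge\frac\beta{24},\qquad\int_{\lambda_{m_0}}^\infty F(\lambda)\frac{d\lambda}\lambda\le\sum_x\sum_{m\ge m_0}T_{xm}+\frac\beta{48K}.\tag{7}$$

**Proposition 4.** *Fix $n$ letters and a set $\mathcal M$ of scales with least element $m_0$, where $n^8\le\exp(2^{m_0})$. Let $T$ be the sum of $T_{xm}$ over these letters and scales. If $T\ge e^{-\ell}$ and $M\ge3$, then*
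$$G_M\gtrsim T\cdot\min\left\{1,\frac{2^{m_0}M}{n\ell|\mathcal M|}\right\}.$$

*Proof.* All sums are over the chosen letters and scales. Let $Z_{xm}$ attain $h_{\lambda_m}(\rho_x\|\sigma)$, and put
$$S=T\cdot1+\sum_{x,m}p_x\lambda_mZ_{xm}Z_{xm}^\dagger,\qquad\text{so that }\sigma(S)\le2T.$$
Let $w=2^{m_0}/4$ and $t_b=Te^{wb}$. Define $\Pi_b=\{t_{b-1}\le S<t_b\}$ for $1\le b\le\lceil7\ell/w\rceil$.

The projection $Q=1-\sum_b\Pi_b$ has $\sigma(Q)\le2Te^{-6\ell}$. Moreover, $(\rho_x+\sigma)(Z_{xm}^\dagger Z_{xm})\le3h_{\lambda_m}(\rho_x\|\sigma)$. By (3) and Cauchy–Schwarz,
$$\sum_{x,m}2^mp_x|\operatorname{tr}\Delta_xQZ_{xm}|\le T\sqrt{24\ell e^{-5\ell}}\le T/2.\tag{8}$$

Define
$$V_b=\frac{\Pi_b}{\sqrt2},\qquad V_{bxm}=\frac{c_{bxm}}{\sqrt2}\Pi_bZ_{xm},\qquad c_{bxm}^2=\frac{p_x\lambda_m}{n2^{m+1}t_b}.$$
These are admissible in (6), because $\sum_b\Pi_b/t_b\le S^{-1}$ and $p_x\lambda_mZ_{xm}^\dagger S^{-1}Z_{xm}\le1$.

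Fix $x$ and $m$, and let $\ln\lambda\in[2^m/8,2^m/4)$. Apply Proposition 2 to the pairs $((b,x,m),b)$ with $\theta=2t/c_{bxm}$, where $t>0$. It gives $p_xh_\lambda(\Lambda\rho_x\|\Lambda\sigma)\ge\sum_ba_{bxm}$, where
$$a_{bxm}=2tp_x\operatorname{Re}\operatorname{tr}\Delta_x\Pi_bZ_{xm}-2t^2p_x\rho_x(Z_{xm}^\dagger\Pi_bZ_{xm})-2^{m+2}t^2n\,\frac{e^{2^m/4}}{\lambda_m}\,t_b\sigma(\Pi_b).$$
We have $\sum_bt_b\sigma(\Pi_b)\le2Te^w$ and $n^2e^w\le e^{2^m/2}$. Together with (8), this gives
$$\sum_{b,x,m}2^ma_{bxm}\ge tT-2t^2T-8e\,t^2T\sum_m4^me^{-2^m/4}.$$
The right side is $\gtrsim T$ for a small absolute constant $t$.

There are $O(n\ell|\mathcal M|/2^{m_0})$ triples $(b,x,m)$. Keep the $\lfloor(M-1)/2\rfloor$ triples with the largest $2^ma_{bxm}$, or all of them if there are fewer. Keep the corresponding $V_b$ and delete every other operator. The channel now has at most $M$ levels, and the bounds above hold with the sums restricted to the kept triples. The ranges of $\lambda$ for different $m$ are disjoint, so (4) gives $G_M\ge\frac1{32}\sum_{\rm kept}2^ma_{bxm}$. ∎

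## III. Bounds for Binary $X$

Theorem 1 is the combination of Theorems 4 and 5 below.

### A. Lower Bound on Quantized Mutual Information

**Theorem 4.** $\mathrm{QID}_M(2,\beta)\gtrsim\beta\min\{M/L,1/J\}$.

*Proof.* Apply the reduction of Section II-A, in which now $\ell=20L$. Some letter has $p_xD(\rho_x\|\sigma)\ge\beta/32$. Proposition 1(b), with $\epsilon=\min\{1,D(\rho_x\|\sigma)/6\}$, and Proposition 1(c) give $G_2\gtrsim\beta/L$. This settles $M=2$.

Let $M\ge3$. By (7), some letter $x$ has $\sum_mT_{xm}\ge\beta/64$. Set
$$y=\max\{2,M/L\},\qquad m_0=0,\qquad m_1=\lceil y\rceil+10,\qquad m_{i+1}=\lfloor2^{m_i/2}\rfloor\quad(i\ge1).$$
Divide the scales into blocks $[m_i,m_{i+1})$. For $i\ge1$ we have $m_{i+2}\ge2^{m_i}$, and every scale is at most $\log_2L+5$. Hence at most $2J$ blocks are non-empty.

Blocks on which $\sum_mT_{xm}<e^{-\ell}$ contribute at most $\ell e^{-\ell}\le\beta/1024$ in total. To every other block apply Proposition 4 with $n=1$. Block $0$ contains $O(y)$ scales, and block $i\ge1$ contains at most $2^{m_i/2}$. In either case,
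$$\sum_{m\in\text{block }i}T_{xm}\lesssim G_M\left(1+2^{-i}L/M\right).$$
Summing over $i$ yields $\beta\lesssim G_M(J+L/M)$. ∎

### B. Upper Bound on Quantized Mutual Information

**Theorem 5.** $\mathrm{QID}_M(2,\beta)\lesssim\beta\min\{M/L,1/J\}$.

*Proof.* By Proposition 3, we may assume that $L$ exceeds a large constant. We use two equiprobable states $\sigma\pm\Delta$ with $-\sigma/2\le\Delta\le\sigma/2$. In an eigenbasis of $\sigma$, define the quadratic form
$$g_\lambda(Y)=\max_Z\left\{2\operatorname{Re}\operatorname{tr}YZ-\sigma(Z^\dagger Z)-\lambda\sigma(ZZ^\dagger)\right\}=\sum_{\mu,\nu}\frac{|Y_{\mu\nu}|^2}{s_\mu+\lambda s_\nu}.$$
By (1) and (4), $I(X;B)\asymp\int_1^\infty g_\lambda(\Delta)\,d\lambda/\lambda$.

For a quantizer $\Lambda$, let $I'$ be the output information and $g'_\lambda$ the form associated with $\Lambda\sigma$. Then likewise $I'\asymp\int_1^\infty g'_\lambda(\Lambda\Delta)\,d\lambda/\lambda$. The Kadison–Schwarz inequality for the adjoint of $\Lambda$ gives $g'_\lambda(\Lambda Y)\le g_\lambda(Y)$.

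*The source.* Like the example in [1], the source spreads its information evenly over about $L$ orders of magnitude. Let $R=\lfloor L/4\rfloor$, $k_0=0$, and $k_m=2^{m^2}$ for $m\ge1$. Take $n$ with $k_n\le L/4$.

The state $\sigma$ has eigenvectors $|b,m\rangle$, for $1\le b\le R$ and $0\le m\le n$, with eigenvalues $q_{bm}=\frac14e^{k_m-k_n-b}$. One further eigenvector carries the remaining weight. Given weights $w_1,\dots,w_n\in(0,1]$ with sum $W\ge1$, put
$$Y_m=\sum_b\sqrt{q_{bm}}\,|b,m\rangle\langle b,0|,\qquad\Delta=\sum_{m=1}^n\sqrt{\frac{\epsilon w_m}{k_m}}\,(Y_m+Y_m^\dagger),\qquad\epsilon=\frac{C_1\beta}{RW}.$$
The matrices $Y_m$ and $Y_m^\dagger$ occupy disjoint sets of entries, and
$$g_\lambda(Y_m)=\frac{Re^{k_m}}{e^{k_m}+\lambda},\qquad g_\lambda(Y_m^\dagger)\le\frac R\lambda.\tag{9}$$
Thus $I(X;B)\gtrsim\epsilon RW$, and we fix the absolute constant $C_1$ so that $I(X;B)\ge\beta$. For large $L$ we have $\|\sigma^{-1/2}\Delta\sigma^{-1/2}\|^2\le\epsilon/q_{R0}\le1/4$, as required.

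Fix $\Lambda$. From now on, $(s_\mu,|\mu\rangle)$ are the at most $M$ eigenpairs of $\Lambda\sigma$ with $s_\mu>0$. Write
$$X_{bm}=\Lambda(|b,m\rangle\langle b,0|),\qquad\tau_b=\Lambda(|b,0\rangle\langle b,0|),\qquad\alpha_{bm\mu}=\langle\mu|\Lambda(|b,m\rangle\langle b,m|)|\mu\rangle.$$
Complete positivity gives
$$X_{bm}^\dagger|\mu\rangle\langle\mu|X_{bm}\le\alpha_{bm\mu}\tau_b,\qquad\tau_b\le1,\qquad q_{b0}\tau_b\le\Lambda\sigma,\qquad\sum_{b,m}q_{bm}\alpha_{bm\mu}\le s_\mu.\tag{10}$$

*The bound $\beta M/L$.* Take $n=1$ and $w_1=1$. Since $s_\mu+\lambda s_\nu\ge2\sqrt{\lambda s_\mu s_\nu}$,
$$I'\lesssim\epsilon\sum_{\mu,\nu}\frac{|(\Lambda Y_1)_{\mu\nu}|^2}{\sqrt{s_\mu s_\nu}}.$$
By (10), the vector $z=X_{b1}^\dagger|\mu\rangle$ satisfies $\sum_\nu|z_\nu|^2\le\alpha_{b1\mu}$ and $\sum_\nu|z_\nu|^2/s_\nu\le\alpha_{b1\mu}/q_{b0}$. Also $\alpha_{b1\mu}\le\min\{1,s_\mu/q_{b1}\}$. Hence
$$q_{b1}\sum_\nu\frac{|z_\nu|^2}{\sqrt{s_\mu s_\nu}}\le\frac{q_{b1}\alpha_{b1\mu}}{\sqrt{s_\mu q_{b0}}}\le e\min\left\{\frac{q_{b1}}{s_\mu},\frac{s_\mu}{q_{b1}}\right\}^{1/2}.$$
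The square roots of these bounds sum over $b$ to $O(1)$. By the triangle inequality, each row $\mu$ contributes $O(1)$, and so $I'\lesssim\epsilon M\lesssim\beta M/L$.

*The bound $\beta/J$.* Put $H_m=g_1'(\Lambda Y_m)$. When $\ln\lambda\in[2k_{m-1},2k_m)$, separate the term $Y_m$ from $\Delta$. Bound its output form by $H_m$, and bound the output form of the remainder by its input form. When $\ln\lambda\ge2k_n$, use the input form throughout. By (9),
$$I'\lesssim\epsilon\sum_mw_mH_m+\epsilon R\sum_m\frac{k_{m-1}+1}{k_m}\lesssim\epsilon\Big(\sum_mw_mH_m+R\Big).\tag{11}$$

For $t\in\mathbb Z$, let $P_{bt}$ project onto the span of those $|\nu\rangle$ with $\lceil\ln(s_\nu/q_{b0})\rceil=t$. These projections are mutually orthogonal when either $b$ or $t$ is fixed. Decompose
$$\Lambda Y_m=\sum_tY_m^{(t)},\qquad Y_m^{(t)}=\sum_b\sqrt{q_{bm}}\,X_{bm}P_{bt}.$$
Let $U_m=\sum_{b,\mu}q_{bm}\alpha_{bm\mu}/s_\mu$, so that $\sum_mU_m\le M$. We claim that, for every $t$ and every $\mathcal T\subset\mathbb Z$,
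$$g_1'(Y_m^{(t)})\le\min\{1,e^t\}U_m,\qquad g_1'(Y_m^{(t)})\le Me^{k_m+1-t},\qquad g_1'\Big(\sum_{t\in\mathcal T}Y_m^{(t)}\Big)\le\sum_b\sum_{t\in\mathcal T}\tau_b(P_{bt}).\tag{12}$$

For the first inequality, drop $s_\nu$ from the denominators and use (10), which implies $\|P_{bt}\tau_bP_{bt}\|\le\min\{1,e^t\}$.

For the second, drop $s_\mu$. Each column $\nu$ involves at most one $b$, and $\|X_{bm}\|\le1$. The column therefore contributes at most $q_{bm}/s_\nu\le e^{k_m+1-t}$.

For the third, drop $s_\nu$. Column $\nu$ of the matrix in question is column $\nu$ of $\Lambda Y$, where $Y$ is the part of $Y_m$ formed by those $b$ with $\lceil\ln(s_\nu/q_{b0})\rceil\in\mathcal T$. The Lieb–Ruskai inequality [10] states that
$$(\Lambda Y)^\dagger(\Lambda\sigma)^{-1}\Lambda Y\le\Lambda(Y^\dagger\sigma^{-1}Y).$$
Its right side is the sum of $\tau_b$ over those $b$. Take the $(\nu,\nu)$ entry and sum over $\nu$.

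We now choose the weights so that different groups of indices $m$ compete for disjoint ranges of $t$. Let $y=\lceil\max\{2,M/L\}\rceil$ and $n_0=t_0=0$, and define
$$n_j=n_{j-1}+y(t_{j-1}+3)^2,\qquad t_j=k_{n_j}+y+j.$$
Let $J'$ be the largest $j$ with $k_{n_j}\le L/4$. Each $t_j$ is bounded by a fixed number of exponentiations of $\max\{t_{j-1},y\}$, so $J\lesssim J'+1$. If $J'=0$, Proposition 3 suffices.

Otherwise take $n=n_{J'}$, and put $w_m=1/(n_j-n_{j-1})$ for $n_{j-1}<m\le n_j$. Then $W=J'$. For $m$ in group $j$, apply the three bounds in (12) to the ranges $t\le t_{j-1}$, $t>t_j$ and $t_{j-1}<t\le t_j$, respectively. The triangle inequality for $\sqrt{g'_1}$ gives
$$H_m\lesssim(t_{j-1}+3)^2U_m+Me^{-y-j}+\sum_b\sum_{t_{j-1}<t\le t_j}\tau_b(P_{bt}).$$
The weights in each group sum to one, and $\sum_t\tau_b(P_{bt})=1$. Therefore
$$\sum_mw_mH_m\lesssim M/y+Me^{-y}+R\lesssim L.$$
By (11), $I'\lesssim\epsilon L\lesssim\beta/J'\lesssim\beta/J$. ∎

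## IV. Bounds for General $K$

Throughout this section, $\bar E_\gamma=\sum_xp_x\operatorname{tr}(\rho_x-\gamma\sigma)_+$ and $\Delta_x=\rho_x-\sigma$.

### A. Lower Bound for Large Mutual Information

**Theorem 6.** *If $\beta\ge6$, then $\mathrm{QID}_{K+1}(K,\beta)\gtrsim e^\beta\ln K/K$.*

*Proof.* Since $e_-(t)\le1-t$, formula (5) gives $\beta\le1+\int_1^\infty\bar E_\gamma\,d\gamma/\gamma$. As $\bar E_\gamma\le1$, there must be some $\gamma\ge e^{\beta-6}$ for which $\zeta\triangleq\bar E_\gamma$ satisfies $\zeta^4\gamma\ge e^{\beta-6}$. Otherwise the right side would be at most $1+(\beta-6)+4$.

Let $Q_x=\{\rho_x>\gamma\sigma\}$. Then $\sigma(Q_x)\le1/\gamma$ and $\sum_xp_x\operatorname{tr}\Delta_xQ_x\ge\zeta$. Put
$$S=\sum_x(1+Kp_x)Q_x,\qquad a=\frac{32K}{\gamma\zeta^2},\qquad\Pi=\{S\le a\}.$$
Since $\sigma(S)\le2K/\gamma$, we have $\sigma(1-\Pi)\le\zeta^2/16$. Using $\sum_xp_x\rho_x=\sigma$, we obtain
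$$\sum_xp_x|\operatorname{tr}\Delta_x(1-\Pi)Q_x|\le2\sqrt{\sigma(1-\Pi)}\le\frac\zeta2,\qquad\sum_xp_x\sigma(\Pi Q_x\Pi)\le\frac{\sigma(S)}K\le\frac2\gamma.$$

Use (6) with $V_0=1/\sqrt2$ and $V_x=Q_x\Pi/\sqrt{2a}$, but send the remainder to level $0$ rather than to $|*\rangle$. This changes only the population of level $0$, which is at most one. Taking $Z=2t\sqrt a\,|x\rangle\langle0|$ in (1) gives, for $1\le\lambda\le K$,
$$\sum_xp_xh_\lambda(\Lambda\rho_x\|\Lambda\sigma)\ge t\zeta-4at^2-4\lambda t^2/\gamma\ge t\zeta-5at^2.$$
At $t=\zeta/(10a)$ the right side equals $\zeta^4\gamma/(640K)$. Integrate over $\lambda\in[1,K]$ using (4). ∎

### B. Lower Bound for Small Mutual Information

For small $\beta$ the informative events may be rare, and the single level $0$ above must be replaced by a family of bands.

**Theorem 7.** *If $\beta\le1$ and $M\ge K\ell^2$, where $\ell=20\ln(K/\beta)$, then $\mathrm{QID}_M(K,\beta)\gtrsim\beta\ln K/K$.*

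*Proof.* Apply the reduction of Section II-A and write $G=G_M$. By (7) and Proposition 4 with one letter, $G\gtrsim\beta/K$. We may therefore assume that $K$ is large, and also that $G\le\beta\ln K/K$. All terms $o(\cdot)$ refer to $K\to\infty$ and are uniform in the other parameters.

*Step 1: choosing $\lambda$.* Given $1\le\gamma\le K$, let $m_0$ be the largest scale with $\lambda_{m_0}\le\gamma$, and let $n=\lfloor\gamma^{1/16}\rfloor$. Then $n^8\le\exp(2^{m_0})$. The best $n$ letters, or all letters if there are fewer, carry at least a fraction $n/K$ of the double sum in (7). Proposition 4 therefore gives
$$\int_\gamma^\infty F(\lambda)\frac{d\lambda}\lambda\lesssim\beta\gamma^{-1/16}\ln K.$$
At $\gamma=(\ln K)^{32}$ this integral is $o(\beta)$. By (7), there is then some $\lambda\in[1,(\ln K)^{32}]$ such that
$$f\triangleq F(\lambda)\gtrsim\beta/\sqrt\lambda.$$
Fix this $\lambda$. By (4) and Proposition 1(d), for $2\le\gamma\le K$,
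$$\bar E_\gamma+\int_\gamma^\infty F(\lambda')\frac{d\lambda'}{\lambda'}\le K^{o(1)}\gamma^{-1/16}f.\tag{13}$$

*Step 2: bounded tests.* Let $Z_x^*$ attain $h_\lambda(\rho_x\|\sigma)$. Put $R=K^{1/100}$, $Q_x=\{Z_x^*Z_x^{*\dagger}>R^2\}$, and $Z_x=(1-Q_x)Z_x^*$.

We have $\sum_xp_x\sigma(Q_x)\le f/R^2$. Proposition 1(d) and (13), with $\gamma=R$, show that $\sum_xp_x(\rho_x+\sigma)(Q_x)=o(f)$. By (3), the operators $Z_x$ satisfy $\|Z_x\|\le R$ and
$$\sum_xp_x\operatorname{Re}\operatorname{tr}\Delta_xZ_x=(1-o(1))f,\qquad\sum_xp_x\sigma(Z_x^\dagger Z_x)\le2f,\qquad\lambda\sum_xp_x\sigma(Z_xZ_x^\dagger)\le f.$$

*Step 3: choosing a diagonal.* Let
$$S=f\cdot1+\lambda\sum_xp_xZ_xZ_x^\dagger,\qquad S'=f\cdot1+\sum_xp_xZ_x^\dagger Z_x.$$
For integers $b$ and $c$, put $\Pi_b=\{fe^{b-1}\le S<fe^b\}$ and $\Theta_c=\{fe^{c-1}\le S'<fe^c\}$. Then $\sum_be^b\sigma(\Pi_b)\lesssim1$ and $\sum_ce^c\sigma(\Theta_c)\lesssim1$. Define
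$$Y_{xj}=\sum_c\Pi_{c+j}Z_x\Theta_c,\qquad\zeta_j=\sum_xp_x\operatorname{Re}\operatorname{tr}\Delta_xY_{xj},$$
so that $\sum_j\zeta_j=(1-o(1))f$.

We first show that distant diagonals are negligible. Note that
$$\sum_jY_{xj}^\dagger Y_{xj}=\sum_c\Theta_cZ_x^\dagger Z_x\Theta_c\le R^2,$$
and the $p_x$-weighted sum of these operators is $S'-f$. Proposition 1(d) and (13) give
$$\sum_{x,j}p_x\rho_x(Y_{xj}^\dagger Y_{xj})\le4f+R^2\bar E_2\le K^{1/50+o(1)}f.$$
Since $p_xZ_x\Theta_cZ_x^\dagger\le fe^c$, we also have $\sum_xp_x\sigma(Y_{xj}Y_{xj}^\dagger)\lesssim Kfe^{-j}$. Apply (2) with parameter $e^{j/4}$, followed by Cauchy–Schwarz and (13):
$$\sum_{j>2\ln K}|\zeta_j|\le\Big(\sum_{j>2\ln K}F(e^{j/4})\Big)^{1/2}\big(K^{1/50+o(1)}f\big)^{1/2}\le K^{1/100-1/64+o(1)}f=o(f).$$
The same argument applies to $j<-2\ln K$, with $Y_{xj}^\dagger$ in place of $Y_{xj}$ and the two families of bands exchanged. Hence some $j$ with $|j|\le2\ln K$ satisfies
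$$\zeta_j\ge\zeta\triangleq\frac f{10(1+d)^2},\qquad d\triangleq\left|j-\tfrac12\ln\lambda\right|.$$

For $i\ge1$, define projections $P_i,P_i'$, operators $W_{xi}$ and numbers $a_i$ as follows.

- If $j\ge\frac12\ln\lambda$, let $P_i=\Pi_{i+j}$, $P_i'=\Theta_i$, $W_{xi}=P_iZ_xP_i'$ and $a_i=fe^i$.
- Otherwise, let $P_i=\Theta_{i-j}$, $P_i'=\Pi_i$, $W_{xi}=P_iZ_x^\dagger P_i'$ and $a_i=fe^i/\lambda$.

In both cases $\sum_{x,i}p_x\operatorname{Re}\operatorname{tr}\Delta_xW_{xi}=\zeta_j$. Moreover, with $\kappa=\lambda^{-1/2}e^{-d}\le1$,
$$\sum_xp_xW_{xi}^\dagger W_{xi}\le a_iP_i',\qquad\sum_ia_i\sigma(P_i')\lesssim f,\qquad\sum_ia_i\sigma(P_i)\lesssim\kappa f.\tag{14}$$

*Step 4: removing high bands.* Discard the pairs $(x,i)$ with $a_i>K^{3/2}p_x$. For fixed $x$, let $P^x$ and $P'^x$ be the sums of the corresponding $P_i$ and $P_i'$. By (14),
$$\sum_xp_x\sigma(P^x+P'^x)\lesssim K^{-1/2}f.$$
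For each $x$, the sum of the discarded $W_{xi}$ has norm at most $R$ and maps the range of $P'^x$ into that of $P^x$. Their total contribution to $\zeta_j$ is therefore at most
$$R\sum_xp_x(\rho_x+\sigma)(P^x+P'^x)\lesssim R\big(K^{-1/4}f+\bar E_{K^{1/4}}\big)\le K^{1/100-1/64+o(1)}f.$$
This is $o(\zeta)$, because $\zeta\gtrsim f/\ln^2K$. Only indices $i\le\ell$ remain.

*Step 5: the quantizer.* For the remaining indices and pairs, use (6) with
$$V_i=P_i/\sqrt2,\qquad V_{xi}=\sqrt{p_x/(2a_i)}\,W_{xi}.$$
These are admissible by (14), and there are at most $(K+1)\ell+1\le M$ levels. For each $x$, apply Proposition 2 to the pairs $(i,(x,i))$ with $\theta=2t\sqrt{a_i/p_x}$. Summing with weights $p_x$ and using (14) gives
$$\sum_xp_xh_{\lambda'}(\Lambda\rho_x\|\Lambda\sigma)\ge t\zeta-2t^2\sum_{(x,i)}a_i\rho_x(P_i)-O(\lambda't^2f).$$

Measuring the output level, and using $r\ln r-r+1\gtrsim(r-2)_+$, shows that
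$$\sum_i\big(\rho_x(P_i)-2\sigma(P_i)\big)_+\lesssim D(\Lambda\rho_x\|\Lambda\sigma).$$
Since $a_i\le K^{3/2}p_x$ for the remaining pairs, it follows that
$$\sum_{(x,i)}a_i\rho_x(P_i)\lesssim K\kappa f+K^{3/2}G.$$

Let $\kappa'=\max\{\kappa,K^{-1/8}\}$ and $t=c\zeta/(K\kappa'f)$, where $c$ is a small absolute constant. Then $t\le K^{-7/8}$. For $1\le\lambda'\le K^{7/8}$ we obtain
$$\sum_xp_xh_{\lambda'}(\Lambda\rho_x\|\Lambda\sigma)\ge\frac{c\zeta^2}{2K\kappa'f}-O(K^{-1/4}G).$$
Integrate using (4), and absorb the resulting term $O(K^{-1/4}G\ln K)$ into the left side. Since $d\lesssim\ln K$ and $\lambda\le(\ln K)^{32}$,
$$G\gtrsim\frac{\ln K}K\cdot f\,\frac{\min\{\sqrt\lambda\,e^d,K^{1/8}\}}{(1+d)^4}\gtrsim\frac{\ln K}K\sqrt\lambda\,f\gtrsim\beta\frac{\ln K}K.\qquad∎$$

### C. Upper Bound on Quantized Mutual Information

As in [4], the hard instances are random states. We analyze them through their free limit.

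**Theorem 8.** *Let $U_1,\dots,U_K$ be unitaries on $\mathbb C^r$ with $\operatorname{tr}U_x^\dagger U_y=0$ for $x\ne y$. Let $M$ and $N$ be integers with $2\le N\le K$. There are $d$ and a projection $P$ of rank $rd/N$ on $\mathbb C^r\otimes\mathbb C^d$ such that the equiprobable states*
$$\rho_x=\frac N{rd}(U_x\otimes1)P(U_x\otimes1)^\dagger$$
*satisfy $I(X;B)\ge\ln(N/2)$ and $I(X;[B]_M)\lesssim N\ln K/K$.*

*Proof.* Choose $P$ uniformly at random, let $d\to\infty$ through multiples of $N$, and put $a_x=rd\,\rho_x-1$.

We use the theorem of Collins and Male [11, Theorem 1.4]. A Haar unitary, together with deterministic matrices that have a strong limit, almost surely converges strongly to a family in which the Haar unitary is free from the rest. This means that the normalized trace and the norm of every $*$-polynomial converge to their values in a $C^*$-algebra with a faithful trace $\tau$. The norms also converge for polynomials with matrix coefficients [12, Proposition 7.3].

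The limit of $P$ is thus free from the $U_x$. Since $\operatorname{tr}U_x^\dagger U_y=0$, its conjugates by the $U_x$ are free projections of trace $1/N$. The limits $\hat a_x$ of the $a_x$ are therefore free, with $\tau(\hat a_x)=0$ and $\tau(\hat a_x^2)=\|\hat a_x\|=N-1$. In particular, $rd\operatorname{tr}\sigma^2\to1+(N-1)/K<2$. For large $d$,
$$I(X;B)=\ln N-D\big(\sigma\,\|\,\tfrac1{rd}\big)\ge\ln N-\ln(rd\operatorname{tr}\sigma^2)\ge\ln(N/2).$$

Next we use the standard decomposition of free operators, as in [13]. The $\hat a_x$ act faithfully on the $L^2(\tau)$ space of the algebra that they generate. This space has an orthogonal basis of words $\hat a_{x_1}\cdots\hat a_{x_k}$, $k\ge0$, in which consecutive indices differ. Let $e_x$ project onto the words beginning with $x$, and put $C_x=\hat a_x(1-e_x)$. Then
$$\hat a_x=C_x+C_x^\dagger+e_x\hat a_xe_x,\qquad C_xC_x^\dagger=(N-1)e_x,\qquad\sum_xe_x\le1.$$
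For Hermitian $M\times M$ contractions $Z_x$, completing the square gives
$$(C_x+C_x^\dagger)\otimes Z_x\le2C_xC_x^\dagger\otimes1+\tfrac12\,1\otimes Z_x^2.$$
Hence $\sum_x(\hat a_x\otimes Z_x-\frac12\,1\otimes Z_x^2)\le3N$. The set of tuples $(Z_x)$ is compact, and these expressions are Lipschitz in $(Z_x)$ uniformly in $d$. So for large $d$, and simultaneously for all such tuples,
$$\sum_x\Big(a_x\otimes Z_x-\tfrac12\,1\otimes Z_x^2\Big)\le4N.\tag{15}$$

Let $\Lambda$ be any quantizer and let $\omega=\Lambda(1/rd)$. Transposition preserves the spectrum, so (15) also holds with $a_x^{\mathsf T}$ in place of $a_x$. Its expectation in the Choi state of $\Lambda$ is
$$\sum_x\Big[\operatorname{tr}(\Lambda\rho_x-\omega)Z_x-\tfrac12\omega(Z_x^2)\Big]\le4N.$$
By Proposition 1(c), the values of $\Psi$ for the pairs $(\Lambda\rho_x,\omega)$ sum to at most $4N$. Proposition 1(b), with $\Gamma=N$ and $\epsilon=N/K$, now yields
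$$\frac1K\sum_xD(\Lambda\rho_x\|\Lambda\sigma)\le\frac1K\sum_xD(\Lambda\rho_x\|\omega)\le\frac{3N}K+\frac{12N}K\ln K.\qquad∎$$

### D. Proof of Theorem 2

The lower bound is Theorem 7 for $\beta\le1$ and Theorem 6 for $\beta\ge6$. For $1<\beta<6$ it follows from the case $\beta=1$ by monotonicity.

For the upper bound, first let $\beta\ge1$ and put $N=\lceil2e^\beta\rceil$. If $N\le K$, apply Theorem 8 to the cyclic shifts of $\mathbb C^K$. If $N>K$, then
$$\mathrm{QID}_M(K,\beta)\le\beta\le\ln K\lesssim e^\beta\ln K/K.$$
For $\beta<1$ and $K\ge3$, use Proposition 3 to scale down from $\beta=1$. For $K=2$, the bound $\mathrm{QID}_M(2,\beta)\le\beta$ suffices. ∎

## V. Connections to the Degrading Cost and to Quantum References

The worst-case additive loss is known classically as the degrading cost, and it vanishes as $M\to\infty$ [2]. We finish by deriving its quantum counterparts.

*Proof of Theorem 3.* For part 1, let $\beta=I(X;B)$. If $\beta<6$, the loss is $O(1)$. Otherwise Theorem 6 bounds it, for an absolute $c>0$, by
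$$\beta-ce^\beta\ln K/K\le\ln K-\ln\ln K+O(1).$$
For the reverse inequality when $K\ge3$, apply the upper bound of Theorem 2 at $\beta=\ln K-\ln\ln K$. The case $K=2$ is absorbed in the $O(1)$ term.

Parts 2 and 3 reduce to classical references through dense coding and teleportation [14], [15]. Given $\rho_{AB}$, let $X$ be uniform on the $K^2$ Weyl unitaries $U_x$ of $A$, and let $\rho_x=U_x\rho_{AB}U_x^\dagger$. With $\delta=\ln K-H(A)$,
$$I(X;AB)=D\big(\rho_{AB}\,\|\,\tfrac1K\otimes\rho_B\big)=I(A;B)+\delta.$$
We claim that
$$I(A;[B]_M)+\delta\le I(X;[AB]_{KM}),\qquad I(X;[AB]_M)\le I(A;[B]_{KM})+\delta.\tag{16}$$

The first inequality follows by applying the preceding identity after a quantizer on $B$.

For the second, let $\Lambda:AB\to C$ be an $M$-level quantizer. Define a channel $B\to B'=A'C$ that prepares a maximally entangled pair $A'A''$ and applies $\Lambda$ to $A''B$. A Bell measurement on $AA'$ then produces a uniform outcome $x$ and leaves $C$ in the state $\Lambda\rho_x$. Applied to $\frac1K\otimes\rho_{B'}$, the same measurement produces a uniform outcome independent of $C$. Data processing gives $I(X;C)\le I(A;B')+\delta$, which proves (16).

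The second inequality in (16), together with part 1 for $K^2$ letters, gives the upper bound on the loss in part 2. For the lower bound, let $K\ge3$ and apply Theorem 8 with the Weyl unitaries, $N=\lceil K^2/\ln K\rceil$, and $KM$ levels. The resulting ensemble is the one associated above with $\rho_{AB}=NP/(Kd)$. By the first inequality in (16), the loss for this state is at least $\ln(N/2)-O(1)$.

In part 3 we have $\delta=0$, so the lower bound follows from (16) and Theorem 2 for $K^2$ letters. For the upper bound, take the Weyl ensemble from Theorem 8 and form the state
$$K^{-2}\sum_x\rho_x\otimes|x\rangle\langle x|,$$
with the label $x$ included in the observation. Its $A$-marginal is maximally mixed, and its mutual information is $I(X;AB)$. By joint convexity, an $M$-level quantizer keeps at most $I(X;[AB]_{KM})$. The choice of $N$ and the erasure argument of Section IV-D now apply with $K^2$ in place of $K$. ∎
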